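\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Anderson localized states: a short proof]{A short construction of Anderson localized states for the quasi-periodic nonlinear Schr\"odinger equation on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Anderson localization, discrete nonlinear Schr\"odinger equation, quasi-periodic potential, KAM iteration, Green's function}

\begin{abstract}
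We give a short proof of the theorem of Shi and Wang [arXiv:2405.17513] that the nonlinear Schr\"odinger equation on $\Z^d$ with a quasi-periodic potential has large families of exponentially localized, time quasi-periodic solutions. The proof is a classical KAM iteration, in a norm that weighs each monomial by its outermost lattice site. Like the original proof, it starts from the known Green's function estimate for the linear operator. It needs no further multi-scale analysis or semi-algebraic geometry.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

For $\alpha,\theta\in[0,1]^d$ and $n\in\Z^d$, put $n\alpha=(n_1\alpha_1,\dots,n_d\alpha_d)$ and $\mu_n=V(\theta+n\alpha)$. Let
\[
H=\varepsilon\Delta+\mu_n\delta_{n,n'},\qquad (\Delta u)(n)=\sum_{|m-n|_1=1}u(m).
\]
The subject of this paper is the equation
\begin{equation}\label{NLS}
iu_t+Hu+\delta|u|^{2p}u=0,\qquad p\in\N .
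\end{equation}
The hypotheses on the potential are those of \cite{SW24}. It is a nonzero real trigonometric polynomial
\[
V(\theta)=\sum_{h\in\Gamma_K}v_h\cos(2\pi h\cdot\theta),
\]
where $\Gamma_K$ contains one vector from each pair $\pm h\in[-K,K]^d\cap\Z^d$ with no zero coordinate. It is also \emph{non-degenerate}, meaning that it is constant on no line parallel to a coordinate axis.

From now on $n_1,\dots,n_b$ denote fixed distinct points of $\Z^d$. When $\varepsilon=\delta=0$, equation \eqref{NLS} has the solutions
\[
u^{(0)}(t,n)=\sum_{\ell=1}^b a_\ell e^{i\omega^{(0)}_\ell t}\delta_{n_\ell,n},\qquad \omega^{(0)}=(\mu_{n_1},\dots,\mu_{n_b}).
\]
Shi and Wang \cite{SW24} proved that most of them persist for small $\varepsilon$ and $\delta$. We prove their theorem in the following form. Here $|\cdot|$ is the supremum norm, $e_1,\dots,e_b$ is the standard basis of $\Z^b$, and $\mathcal S_+=\{(e_\ell,n_\ell):1\le \ell\le b\}$.

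\begin{thm}\label{mthm}
There are $c_0=c_0(d)\in(0,1)$ and $\delta_0=\delta_0(b,d,p,V,\max_\ell|n_\ell|)>0$ such that for $0<\varepsilon\le\delta\le\delta_0$ there is a set $\mathcal W\subset[0,1]^{2d}$, with
\[
\meas([0,1]^{2d}\setminus\mathcal W)\le\log^{-c_0}\frac1{\varepsilon+\delta},
\]
on which the following holds. For each $(\alpha,\theta)\in\mathcal W$ there are a $C^1$ diffeomorphism $a\mapsto\omega(a)$ of $[1,2]^b$ onto its image, with $|\omega(a)-\omega^{(0)}|\lesssim\delta$, and a set $\mathcal R\subset[1,2]^b$ with $\meas([1,2]^b\setminus\mathcal R)\le\delta$. For every $a\in\mathcal R$, equation \eqref{NLS} has a solution
\[
u(t,n)=\sum_{k\in\Z^b}\hat u(k,n)e^{ik\cdot\omega(a)t}
\]
such that $\hat u(e_\ell,n_\ell)=a_\ell$ for $1\le\ell\le b$ and
\[
\sum_{(k,n)\notin\mathcal S_+}|\hat u(k,n)|e^{|k|+|n|}\le\delta^{3/4}<\sqrt{\varepsilon+\delta}.
\]
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{SW24}. That theorem also assumes $\delta\le\log^{-1}\frac1\varepsilon$, and allows a set of exceptional amplitudes of measure $(\varepsilon+\delta)^c$. The exponent $p$ is fixed there, and the dependence of $\delta_0$ on it is not displayed.
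\end{rem}

\begin{rem}
We quote three published results, each stated where it is used. Two are classical: Nazarov's form of Tur\'an's inequality, and Whitney's $C^1$ approximation of Lipschitz maps. The third is the Green's function estimate of Bourgain \cite{Bou07} and Jitomirskaya--Liu--Shi \cite{JLS20} for the linear, time-independent operator $H$. This is a deep theorem, and \cite{SW24} takes it as given too. What we replace is the passage from the linear to the nonlinear equation, which is the content of \cite{SW24}. No result of that paper is used.
\end{rem}

\subsection{Ideas of the proof}
The proof in \cite{SW24} follows the Craig--Wayne--Bourgain method \cite{CW93,Bou05}. Its core is a second large deviation theorem, for the linearized operator on $\Z^{b+d}$. This is proved in three ranges of scales, using Rouch\'e's theorem, Cartan's lemma and Bourgain's geometric lemma, and is fed into a Newton scheme through the Yomdin--Gromov theorem. Three observations allow us to use an ordinary KAM iteration instead.

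First, the perturbation is localized in space. When its size is $\eta$, only the sites $|n|\le N\approx\log^2\frac1\eta$ matter, so there are only $O(N^d)$ normal frequencies. As the amplitudes vary, the tangential frequencies $\Omega$ move with speed $\sim\delta$ and the normal ones with speed $o(\delta)$. Hence all Melnikov conditions with $k\ne0$ are easy to impose. The terms with $k=0$ are kept in the normal form, as a symmetric matrix $A$, so no separation of eigenvalues is needed.

Second, spatial decay can be propagated without any information on the eigenvectors of $A$. We give the monomial $z_n\bar z_m$ the weight $e^{s\max(|n|,|m|)}$. For a matrix $X$ this amounts to controlling $WX$ and $XW$ \emph{separately}, where $W=\mathrm{diag}(e^{s|n|})$. In the homological equation $(k\cdot\Omega)X+AX-XA=Y$ we may therefore diagonalize $A$ on the side that carries no weight. What remains is a weighted bound for the resolvent of $A$ at the energies $k\cdot\Omega+\lambda$, $\lambda\in\pm\spec A$. Since $A-H$ maps $\ell^2$ into decaying sequences, this bound follows from the one for $H$.

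Third, these energies move with the amplitudes, while the bad energies of $H$ form a \emph{fixed} set of small measure. A change of variables shows that this set is usually avoided, whatever its structure.

Finally, the Diophantine estimates on $V$, for which \cite{SW24} develops a Wronskian method, follow in a few lines from Nazarov's inequality.

\subsection{KAM theory for lattice equations}
The frame of the iteration is not new. It is the scheme for elliptic tori of Kuksin \cite{Kuk87} and Eliasson \cite{Eli88}, with the shrinking domains and Lipschitz parameters of P\"oschel \cite{Pos96}. Bringing in lattice sites gradually, and weighing terms by their supports, go back to Fr\"ohlich--Spencer--Wayne \cite{FSW86} and P\"oschel \cite{Pos90}. Non-diagonal normal forms appear in You \cite{You99} and Eliasson--Kuksin \cite{EK10}. Yuan \cite{Yua02} used amplitudes as parameters for lattice equations.

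The closest predecessor is the work of Geng--You--Zhao \cite{GYZ14}, who treat the quasi-periodic equation on $\Z$ by a KAM scheme in which spatial decay of the perturbation compensates for dense normal frequencies. A one-dimensional Stark model is treated by KAM methods in \cite{HS26}. For random potentials, localized states were constructed by the Craig--Wayne--Bourgain method in \cite{BW08,LW22}. Nazarov's inequality is used for non-resonance estimates on the one-dimensional cosine potential in \cite{MSWZ26}. Our contribution lies in the second and third observations above, which let the iteration run in any dimension on a fixed-energy estimate for $H$.

\subsection{Structure of the paper}
Section \ref{linsec} proves the resolvent bounds. Section \ref{nonsec} carries out the iteration and proves Theorem \ref{mthm}. Appendix \ref{appA} contains the Diophantine estimates. Appendix \ref{appB} states the quoted linear theorem and extracts the form that we use.

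\section{Linear analysis}\label{linsec}

Throughout, $0<\varepsilon\le\delta\le\delta_0$. The constants $C,c>0$ depend only on $b,d,p,V$ and $\max_\ell|n_\ell|$, and $\delta_0$ is small in terms of them. We write
\[
S=\{n_1,\dots,n_b\},\qquad \Lambda_N=[-N,N]^d\cap\Z^d,\qquad \Lambda_N'=\Lambda_N\setminus S,\qquad W=W_s=\mathrm{diag}(e^{s|n|}).
\]
The restriction of $H$ to $Q\subset\Z^d$ is $H_Q$, and $G_Q(E)=(H_Q-E)^{-1}$. The $\ell^2$ norm and its operator norm are denoted by $\|\cdot\|$.

Let $\kappa=\kappa(d)\in(0,\frac14)$ be the exponent in Theorem \ref{ldt} below. Small and large scales are separated by $N_*=\log^{10/\kappa}\frac1\delta$. Since $N_*^{\kappa/5}=\log^2\frac1\delta$, we have
\begin{equation}\label{tail}
\sum_{N>N_*}N^Ce^{-N^{\kappa/5}}\le\delta^3 .
\end{equation}

\subsection{Diophantine estimates}
The small scales are handled by the following lemma, proved in Appendix \ref{appA}. Put $\gamma=\exp(-\log^{1/2}\frac1\delta)$.

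\begin{lem}\label{dio}
There is $\mathcal M\subset[0,1]^{2d}$, with complement of measure at most $\log^{-1}\frac1\delta$, such that for $(\alpha,\theta)\in\mathcal M$,
\[
|k\cdot\omega^{(0)}+x+x'|\ge\gamma
\]
whenever $k\in\Z^b$, $0<|k|\le N_*$ and $x,x'\in\{0\}\cup\{\pm\mu_n:n\in\Lambda'_{N_*}\}$.
\end{lem}

\subsection{Green's functions and the large deviation theorem}

\begin{defn}
A finite set $Q\subset\Z^d$ is \emph{$(E,M,\rho)$-good} if $\|G_Q(E)\|\le e^{\sqrt M}$ and
\[
|G_Q(E)(n,m)|\le e^{-\rho|n-m|}\quad\text{for }|n-m|\ge M/10 .
\]
\end{defn}

This is a closed condition on $(\alpha,\theta,E)$. If $|\mu_n-E|\ge2/\tau$ on $Q$ and $d\varepsilon\tau\le\frac12$, the Neumann series gives
\begin{equation}\label{neu}
\|G_Q(E)\|\le\tau,\qquad |G_Q(E)(n,m)|\le\tau(d\varepsilon\tau)^{|n-m|}.
\end{equation}
All that we need from the linear theory is the next statement (see Appendix \ref{appB}).

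\begin{thm}[LDT, \cite{Bou07,JLS20}]\label{ldt}
There are $\kappa=\kappa(d)\in(0,\frac14)$ and $M_0=M_0(V,d)$ with the following property. For small $\varepsilon$ there is $\mathcal A\subset[0,1]^d$, with complement of measure at most $\log^{-\kappa}\frac1\varepsilon$, such that for all $\alpha\in\mathcal A$, $E\in\R$ and integers $M\ge M_0$,
\[
\meas\{\theta\in[0,1]^d:\ \Lambda_M\text{ is not }(E,M,3)\text{-good}\}\le e^{-M^\kappa}.
\]
\end{thm}

Fubini's theorem turns this into a statement about energies.

\begin{lem}\label{energy}
There is $\mathcal W'\subset[0,1]^{2d}$, with complement of measure at most $\log^{-\kappa}\frac1\varepsilon+\delta$, such that for $(\alpha,\theta)\in\mathcal W'$ and each integer $N>N_*$ there is an open set $\mathcal E_N\subset\R$ with $\meas\mathcal E_N\le e^{-N^{\kappa/5}}$ and
\begin{equation}\label{Hbound}
\|W_su\|\le e^{6N^{1/4}}\|W_s(H_{\Lambda_N}-E)u\|\qquad(E\notin\mathcal E_N,\ 0\le s\le2,\ u\in\R^{\Lambda_N}).
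\end{equation}
\end{lem}

\begin{proof}
Let $M=\lfloor N^{1/4}\rfloor$. Let $\mathcal E_N$ be the set of $E$ for which some cube $x+\Lambda_M\subset\Lambda_N$ is not $(E,M,3)$-good. By \eqref{neu} with $\tau=1$, such energies satisfy $|E|\le\sup|V|+2$. Translating a cube by $x$ amounts to replacing $\theta$ by $\theta+x\alpha$. So for $\alpha\in\mathcal A$,
\[
\int_{[0,1]^d}\meas\mathcal E_N\,d\theta\le CN^de^{-M^\kappa}\le e^{-2N^{\kappa/5}}.
\]
Chebyshev's inequality and \eqref{tail} now give $\mathcal W'$.

Let $E\notin\mathcal E_N$ and $f=(H_{\Lambda_N}-E)u$. Given $n\in\Lambda_N$, let $x$ be the point of $\Lambda_{N-M}$ nearest to $n$ in each coordinate. The cube $Q=x+\Lambda_M$ contains $n$, and $\mathrm{dist}(n,\Lambda_N\setminus Q)>M$. We have
\[
u(n)=\sum_{m\in Q}G_Q(E)(n,m)f(m)-\varepsilon\sum_{\substack{m\in Q,\ m'\in\Lambda_N\setminus Q\\|m-m'|_1=1}}G_Q(E)(n,m)u(m').
\]
In the first sum $|n-m|\le2M$, and in the second $|n-m|\ge M$. Since $Q$ is good and $s\le2$,
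\[
\|Wu\|_\infty\le CM^de^{5M}\|Wf\|_\infty+CM^de^{-M}\|Wu\|_\infty .
\]
We absorb the last term and pass to $\ell^2$ norms, at the cost of a factor $CN^{d/2}$.
\end{proof}

The set in Theorem \ref{mthm} is $\mathcal W=\mathcal M\cap\mathcal W'$. It satisfies the required measure bound with $c_0=\kappa/2$. From now on $(\alpha,\theta)\in\mathcal W$ is fixed.

\subsection{The non-resonant parameters}
The iteration depends on a parameter $\xi$ in a compact set $\Pi\subset\Pi_0=[\frac12,3]^b$. For $f:\Pi\to\R$ let $|f|_\Pi=\sup|f|+\Lip f$. Then $|fg|_\Pi\le|f|_\Pi|g|_\Pi$. Put
\[
\Omega^{(0)}_\ell(\xi)=\omega^{(0)}_\ell+\delta\xi_\ell^{2p}\qquad(1\le\ell\le b).
\]
For a vector $\Omega$ and a matrix $B$ depending on $\xi\in\Pi$, let
\[
[\Omega,B]_s=\sum_\ell|\Omega_\ell|_\Pi+\sum_{n,m}|B(n,m)|_\Pi\,e^{s\max(|n|,|m|)}.
\]

\begin{thm}\label{nonres}
Let $1\le s\le2$, and let $N\ge\frac12\log^2\frac1\delta$ be an integer. Let $\Omega(\xi)\in\R^b$, and let $B(\xi)$ be a real symmetric matrix indexed by $\Lambda_N'$, with
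\begin{equation}\label{adm}
[\Omega-\Omega^{(0)},B]_s\le\delta^{21/20}.
\end{equation}
Put $A=H_{\Lambda'_N}+B$ and $\Sigma=\{0\}\cup\spec A\cup\spec(-A)$. Let $\Pi_+$ be the compact set of $\xi\in\Pi$ at which
\begin{equation}\label{NR}
|k\cdot\Omega|\ge e^{-N^{1/3}},\qquad \|W_su\|\le e^{N^{1/3}}\|W_s(A-k\cdot\Omega-\lambda)u\|
\end{equation}
for all $0<|k|\le N$, $\lambda\in\Sigma$ and $u\in\R^{\Lambda_N'}$. Then
\begin{itemize}
\item[(1)] $\Pi_+=\Pi$ if $N\le N_*$;
\item[(2)] $\meas(\Pi\setminus\Pi_+)\le\delta^{-1}N^Ce^{-N^{\kappa/5}}$ if $N>N_*$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{adm},
\begin{equation}\label{smooth}
\|WBu\|\le\delta\|u\|.
\end{equation}

\emph{The small scales.} The matrix $A-\mathrm{diag}(\mu_n)$ has norm at most $C\delta$, both for $\|\cdot\|$ and for $\|W\cdot\|$. In particular, each $\lambda\in\Sigma$ is within $C\delta$ of $0$ or of some $\pm\mu_m$ with $m\in\Lambda'_N$. Also $|k\cdot(\Omega-\omega^{(0)})|\le CN_*\delta\ll\gamma$. Lemma \ref{dio} gives $|k\cdot\Omega|\ge\gamma/2$ and $|\mu_n-k\cdot\Omega-\lambda|\ge\gamma/2$ for $n\in\Lambda_N'$. Hence
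\[
\|W(A-k\cdot\Omega-\lambda)u\|\ge(\gamma/2-C\delta)\|Wu\|.
\]
This proves (1), because $\gamma/2-C\delta\ge e^{-N^{1/3}}$ for $N\ge\frac12\log^2\frac1\delta$.

\emph{The large scales.} List the eigenvalues of $A$ in increasing order. By Weyl's inequality and \eqref{adm}, $\Sigma$ is then given by $O(N^d)$ functions of $\xi$ with Lipschitz constants at most $\delta^{21/20}$. Let $\lambda,\lambda'$ be two of them, let $k\ne0$, and put $\phi=k\cdot\Omega+\lambda-\lambda'$. Choose $\ell$ with $|k_\ell|=|k|$. If $\xi,\xi'\in\Pi$ differ only in the $\ell$-th coordinate, then
\[
|\phi(\xi)-\phi(\xi')|\ge\big(c\delta|k|-(|k|+2)\delta^{21/20}\big)|\xi-\xi'|\ge\tfrac c2\delta|\xi-\xi'|.
\]
By Fubini's theorem, $\meas\phi^{-1}(X)\le C\delta^{-1}\meas X$ for every Borel set $X\subset\R$. So outside a set of $\xi$ of the measure stated in (2),
\[
k\cdot\Omega+\lambda\notin\mathcal E_N\quad\text{and}\quad|k\cdot\Omega+\lambda-\lambda'|\ge e^{-N^{1/4}}\qquad(0<|k|\le N,\ \lambda,\lambda'\in\Sigma).
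\]

Fix such a $\xi$. The choice $\lambda=\lambda'=0$ gives the first half of \eqref{NR}. Let $E=k\cdot\Omega+\lambda$ and $f=(A-E)u$. Since $A$ is symmetric, $\|u\|\le e^{N^{1/4}}\|f\|$. Extend $u$, $f$ and $Bu$ by zero to $S$. Then
\[
(H_{\Lambda_N}-E)u=f-Bu+\varepsilon\mathbf 1_S\Delta u .
\]
By \eqref{Hbound} and \eqref{smooth},
\[
\|Wu\|\le e^{6N^{1/4}}\big(\|Wf\|+C\|u\|\big)\le e^{N^{1/3}}\|Wf\|.\qedhere
\]
\end{proof}

\section{Nonlinear Analysis}\label{nonsec}

\subsection{Series and norms}
We use variables $w_\ell=e^{i\varphi_\ell}$ and $I_\ell$ for $1\le\ell\le b$, and $z_n,\bar z_n$ for $n\notin S$. A monomial is $\mathfrak m=w^kI^jz^\beta\bar z^{\beta'}$, where $k\in\Z^b$ and $j,\beta,\beta'$ are nonnegative multi-indices. Its \emph{degree} and \emph{range} are
\[
\deg\mathfrak m=2|j|_1+|\beta|_1+|\beta'|_1,\qquad R(\mathfrak m)=\max\{|n|:\beta_n+\beta_n'>0\},
\]
with $\max\emptyset=0$. Its \emph{charge} is $\sum_\ell k_\ell+|\beta|_1-|\beta'|_1$.

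A \emph{series} is a sum $G=\sum G_{\mathfrak m}(\xi)\mathfrak m$ in finitely many of the variables, with real Lipschitz coefficients on $\Pi$. We use two norms:
\[
\|G\|_{s,r}=\sum_{\mathfrak m}|G_{\mathfrak m}|_\Pi\,e^{s|k|+sR(\mathfrak m)}r^{\deg\mathfrak m},\qquad
\|G\|^\circ_{s,r}=\sum_{\mathfrak m}|G_{\mathfrak m}|_\Pi\,e^{s|k|}r^{\deg\mathfrak m}.
\]
The first is for Hamiltonians and the second for coordinate functions. We omit the usual factor $i$ from the Poisson bracket, so that coefficients stay real:
\[
\{G,F\}=\sum_\ell w_\ell\big(\partial_{w_\ell}G\,\partial_{I_\ell}F-\partial_{I_\ell}G\,\partial_{w_\ell}F\big)+\sum_{n\notin S}\big(\partial_{z_n}G\,\partial_{\bar z_n}F-\partial_{\bar z_n}G\,\partial_{z_n}F\big).
\]
Let $G^*$ be obtained from $G$ by $w\mapsto w^{-1}$ and $z\leftrightarrow\bar z$. Then $\{G,F\}^*=-\{G^*,F^*\}$, and charges add under the bracket. We call $G$ a \emph{Hamiltonian} if $G^*=G$ and all its monomials have charge zero.

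\begin{lem}\label{lie}
Let $0<\sigma\le\min(1,s)$. The following hold for either norm.
\begin{itemize}
\item[(1)] $\|GF\|_{s,r}\le\|G\|_{s,r}\|F\|_{s,r}$ and $\|\{G,F\}\|_{s-\sigma,re^{-\sigma}}\le(\sigma r)^{-2}\|G\|_{s,r}\|F\|_{s,r}$.
\item[(2)] Suppose that all monomials of $F$ have degree at most $2$ and $|k|\le N$, where $N\ge2$. Put $\ad G=\{G,F\}$ and $\vartheta=2e^2N\sigma^{-1}r^{-2}\|F\|_{s,r}$. Then
\[
\frac1{j!}\|\ad^jG\|_{s-\sigma,re^{-\sigma}}\le\vartheta^j\|G\|_{s,r}\qquad(j\ge0).
\]
\end{itemize}
\end{lem}

\begin{proof}
Both $|k|$ and the range are subadditive under products and brackets. This gives the product estimate. Put $\langle\mathfrak m\rangle=|k|+\deg\mathfrak m$. The bracket of two monomials $\mathfrak m,\mathfrak m'$ consists of monomials of degree $\deg\mathfrak m+\deg\mathfrak m'-2$, and the moduli of its coefficients sum to at most $\langle\mathfrak m\rangle\langle\mathfrak m'\rangle$. Let $\|\cdot\|'$ be the norm with an extra factor $\langle\mathfrak m\rangle$ in each term. Then
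\[
\|\{G,F\}\|_{s,r}\le r^{-2}\|G\|'_{s,r}\|F\|'_{s,r},\qquad \|G\|'_{s-\sigma,re^{-\sigma}}\le(e\sigma)^{-1}\|G\|_{s,r}.
\]
This proves (1). For (2), apply these two inequalities $j$ times with $\sigma/j$ in place of $\sigma$, using $\|F\|'\le2N\|F\|$. Each application costs at most $j\vartheta/e$, and $j^j\le e^jj!$.
\end{proof}

\subsection{The Hamiltonian and extraction of parameters}
Put
\[
q^{(0)}_{n_\ell}=\sqrt{\xi_\ell^2+I_\ell}\;w_\ell\quad(1\le\ell\le b),\qquad q^{(0)}_n=z_n\quad(n\notin S),
\]
with the square root expanded in powers of $I_\ell$. For $q=q^{(0)}$ we have $\{q_n,q_m^*\}=\delta_{n,m}$ and $\{q_n,q_m\}=0$. So the formal sum
\[
\mathcal H=\sum_{n,m}H(n,m)q_n^*q_m+\frac\delta{p+1}\sum_n(q_nq_n^*)^{p+1}
\]
satisfies
\begin{equation}\label{motion}
\{q_n,\mathcal H\}=(Hq)_n+\delta(q_nq_n^*)^pq_n\qquad(n\in\Z^d).
\end{equation}
We always discard additive terms depending only on $\xi$. Then $\mathcal H=\mathcal K+\Omega^{(0)}\cdot I+P^{(0)}$, where
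\begin{gather*}
\mathcal K=\sum_{n,m\notin S}H(n,m)\bar z_nz_m+Z,\qquad Z=\frac\delta{p+1}\sum_{n\notin S}(z_n\bar z_n)^{p+1},\\
P^{(0)}=\varepsilon\sum_{\substack{|n-m|_1=1\\ \{n,m\}\cap S\ne\emptyset}}q_n^*q_m+\frac\delta{p+1}\sum_{\ell=1}^b\sum_{j=2}^{p+1}\binom{p+1}j\xi_\ell^{2(p+1-j)}I_\ell^j .
\end{gather*}
The sum $\mathcal K$ has infinite norm, but only finitely many of its terms contribute to its bracket with a series. It will stay unchanged during the iteration.

The series $P^{(0)}$ is a Hamiltonian. Every monomial in its first sum has $k\neq0$, and every monomial in its second sum has degree at least $4$. Since $\varepsilon\le\delta$,
\begin{equation}\label{P0}
\|P^{(0)}\|_{2,1/4}\le C\delta,\qquad P^{(0)}\text{ has no term with }k=0\text{ and degree}\le2 .
\end{equation}

\subsection{The homological equation}
In the setting of Theorem \ref{nonres}, let
\[
\mathcal N=\Omega\cdot I+\langle Az,\bar z\rangle,\qquad \langle Az,\bar z\rangle=\sum_{n,m}A(n,m)\bar z_nz_m.
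\]
Let $\mathcal P$ be the real span of the monomials of degree at most $2$ and range at most $N$ with $0<|k|\le N$.

\begin{lem}\label{hom}
For every $\mathcal P$-valued series $T$ on $\Pi$ there is a unique $\mathcal P$-valued series $F$ on $\Pi_+$ with $\{F,\mathcal N\}=T$. It satisfies
\[
\|F\|_{s,r}\le N^Ce^{2N^{1/3}}\|T\|_{s,r}\qquad(r>0).
\]
If $T$ is a Hamiltonian, then $F$ has charge zero and $F^*=-F$.
\end{lem}

\begin{proof}
Fix $\xi\in\Pi_+$. Consider $\mathcal L(\xi)=\{\cdot,\mathcal N(\xi)\}$ on the finite-dimensional space $(\mathcal P,\|\cdot\|_{s,r})$. We have
\[
\{w^k,\mathcal N\}=(k\cdot\Omega)w^k,\quad\{I_\ell,\mathcal N\}=0,\quad\{z_n,\mathcal N\}=(Az)_n,\quad\{\bar z_n,\mathcal N\}=-(A\bar z)_n .
\]
So $\mathcal L$ preserves $k$ and the numbers of factors $I$, $z$ and $\bar z$, and we can treat each block separately. On $w^k$ and $w^kI_\ell$ it is multiplication by $k\cdot\Omega$. On terms linear in $z$ or $\bar z$ it acts on the coefficient vector as $k\cdot\Omega\pm A$. These blocks are covered by \eqref{NR} with $\lambda=0$.

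A quadratic block consists of the sums $w^k\sum X(n,m)\zeta_n\zeta'_m$, where $\zeta,\zeta'\in\{z,\bar z\}$ and $X$ is symmetric if $\zeta=\zeta'$. On it $\mathcal L$ acts by
\[
X\mapsto Y=(k\cdot\Omega)X+\varsigma AX+\varsigma'XA,\qquad\varsigma,\varsigma'\in\{\pm1\}.
\]
Let $(\psi_i)$ be an orthonormal basis with $A\psi_i=\lambda_i\psi_i$. Then
\[
(k\cdot\Omega+\varsigma'\lambda_i+\varsigma A)X\psi_i=Y\psi_i,
\]
so \eqref{NR} gives $\|WX\psi_i\|\le e^{N^{1/3}}\|WY\psi_i\|$. Square and sum over $i$. Then repeat the argument for the transposed equation, which has the same form. In the Hilbert--Schmidt norm we obtain
\[
\|WX\|_{\rm HS}+\|XW\|_{\rm HS}\le e^{N^{1/3}}\big(\|WY\|_{\rm HS}+\|YW\|_{\rm HS}\big).
\]
The left side is comparable, within a factor $N^C$, to $\sum|X(n,m)|e^{s\max(|n|,|m|)}$, and likewise for $Y$. Hence $\mathcal L(\xi)$ is invertible on $\mathcal P$, and its inverse has norm at most $N^Ce^{N^{1/3}}$.

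By \eqref{adm}, $\mathcal L(\xi)-\mathcal L(\xi')$ has norm at most $CN|\xi-\xi'|$. By the resolvent identity, $\mathcal L^{-1}$ has Lipschitz constant at most $N^Ce^{2N^{1/3}}$ on $\Pi_+$. This bounds each term of the sum defining $\|\mathcal L^{-1}T\|_{s,r}$, and there are at most $N^C$ terms. The last assertion follows from uniqueness, since $\mathcal L$ preserves charge and $(\mathcal LF)^*=-\mathcal L(F^*)$.
\end{proof}

\subsection{The Inductive Theorem}
Start from $\eta_0=\delta^{9/10}$, $r_0=\delta^{1/25}$ and $s_0=2$. Put $L_\nu=\log\frac1{\eta_\nu}$ and
\[
N_\nu=\lceil L_\nu^2\rceil,\qquad\eta_{\nu+1}=\eta_\nu^{6/5},\qquad r_{\nu+1}=\eta_\nu^{1/3}r_\nu,\qquad s_{\nu+1}=s_\nu-L_\nu^{-1}.
\]
Then $s_\nu\ge\frac32$ and $N_{\nu+1}>N_\nu\ge\frac12\log^2\frac1\delta$.

\begin{thm}\label{ind}
There are compact sets $\Pi_0\supset\Pi_1\supset\cdots$ and, on $\Pi_\nu$, series $q_n^{(\nu)}$ $(n\in\Z^d)$ and
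\[
\mathcal H^{(\nu)}=\mathcal K+\Omega^{(\nu)}\cdot I+\langle B^{(\nu)}z,\bar z\rangle+P^{(\nu)}
\]
with the following properties. All norms are taken over $\Pi_\nu$.
\begin{itemize}
\item[\bf(Hi)] $B^{(\nu)}$ is real symmetric, $P^{(\nu)}$ is a Hamiltonian, and the variables $z_n,\bar z_n$ in $\langle B^{(\nu)}z,\bar z\rangle$ and $P^{(\nu)}$ all have $n\in\Lambda'_{N_\nu}$.
\item[\bf(Hii)] $\|P^{(\nu)}\|_{s_\nu,r_\nu}\le\eta_\nu r_\nu^2$.
\item[\bf(Hiii)] $\Omega^{(1)}=\Omega^{(0)}$ and $B^{(1)}=B^{(0)}=0$. For $\nu\ge2$,
\[
[\Omega^{(\nu)}-\Omega^{(\nu-1)},B^{(\nu)}-B^{(\nu-1)}]_{s_\nu}\le\eta_{\nu-1}.
\]
\item[\bf(Hiv)] The pair $q^{(\nu)},\mathcal H^{(\nu)}$ satisfies \eqref{motion}. For $\nu\ge1$,
\[
\sum_ne^{|n|}\|q_n^{(\nu)}-q_n^{(\nu-1)}\|^\circ_{s_\nu,r_\nu}\le\eta_{\nu-1}^{9/10}.
\]
\item[\bf(Hv)] $\meas(\Pi_0\setminus\Pi_\nu)\le\delta^2$.
\end{itemize}
\end{thm}

\subsection{Proof of the Inductive Theorem}
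The case $\nu=0$ follows from \eqref{motion} and \eqref{P0}, because $\eta_0r_0^2=\delta^{49/50}$. Assume the statement up to $\nu$. We drop the index $\nu$, mark objects of step $\nu+1$ by a subscript $+$, and put $\sigma=1/L$. Note that $e^{-\sigma N}\le\eta$ and $r_+\le re^{-\sigma}$.

\medskip\noindent{\bf Step 1: the transformation.}
By (Hiii),
\[
[\Omega-\Omega^{(0)},B]_s\le\sum_{j\ge1}\eta_j\le2\delta^{27/25},
\]
so \eqref{adm} holds. Let $\Pi_+$ be the set given by Theorem \ref{nonres}. The $N_\nu$ are distinct integers, so that theorem and \eqref{tail} give (Hv).

Split $P=T_0+T+T_1$. Here $T_0$ collects the terms with $k=0$ and degree at most $2$, and $T$ collects those in $\mathcal P$. By (Hi), every term of $T_1$ has degree at least $3$ or has $|k|>N$. Since $T_0$ is a Hamiltonian, up to a constant
\[
T_0=\hat\Omega\cdot I+\langle\hat Bz,\bar z\rangle,
\]
with $\hat B$ real symmetric and $[\hat\Omega,\hat B]_s\le\eta$. Put $\Omega_+=\Omega+\hat\Omega$ and $B_+=B+\hat B$. At $\nu=0$ we have $T_0=0$ by \eqref{P0}. This proves (Hiii).

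Let $F$ solve $\{F,\mathcal N\}=T$ as in Lemma \ref{hom}. Since $N^{1/3}\le2L^{2/3}$ and $L$ is large,
\begin{equation}\label{Fbound}
\|F\|_{s,r}\le\eta^{19/20}r^2,\qquad\vartheta\le CL^3\eta^{19/20}\le\tfrac12,
\end{equation}
with $\vartheta$ as in Lemma \ref{lie}. By that lemma, the Lie series $UG=\sum_{j\ge0}\ad^jG/j!$ converges absolutely at $(s-\sigma,re^{-\sigma})$ whenever $G$ has finite norm at $(s,r)$.

The map $\ad$ is a derivation of both the product and the bracket. It preserves charge, and it commutes with $*$ because $F^*=-F$. Hence $U$ preserves products, brackets, charge and $*$. In particular, $q_{+,n}=Uq_n$ and $\mathcal H_+=U\mathcal H$ satisfy \eqref{motion}.

\medskip\noindent{\bf Step 2: the new perturbation.}
Write $\mathcal H-P=\mathcal N+D+Z+\mathcal K_{\rm far}$. Here $D$ consists of the hopping terms between $|n|=N$ and $|m|=N+1$, and $\mathcal K_{\rm far}$ involves only sites outside $\Lambda_N$. Then $\{\mathcal K_{\rm far},F\}=0$, and
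\[
Y:=\{\mathcal H-P,F\}=-T+\{D,F\}+\{Z,F\}.
\]
It follows that $U\mathcal H=(\mathcal H-P)+T_0+P_+$, where
\begin{equation}\label{Pplus}
P_+=T_1+\{D,F\}+\{Z,F\}+(UP-P)+\sum_{j\ge1}\frac{\ad^jY}{(j+1)!}.
\end{equation}
This is a Hamiltonian whose terms have range at most $N+1\le N_+$, which proves (Hi).

The bracket with $D$ replaces one variable at a site $|n|=N$ by $\pm\varepsilon$ times the sum of the corresponding variables at its neighbors outside $\Lambda_N$. So every term of $\{D,F\}$ has range $N+1$. Next,
\[
\{Z,F\}=\delta\sum_n(z_n\bar z_n)^p(\bar z_n\partial_{\bar z_n}-z_n\partial_{z_n})F.
\]
This operation leaves ranges unchanged, and every resulting term has degree at least $3$. These descriptions also show that both brackets have norm at most $C\|F\|_{s,r}$ at $(s,r)$. In particular $\|Y\|_{s,r}\le C\eta^{19/20}r^2$.

Thus every monomial in the first three terms of \eqref{Pplus} has degree at least $3$ or satisfies $|k|+R(\mathfrak m)>N$. Passing from $(s,r)$ to $(s_+,r_+)$ multiplies its weight by at most $(r_+/r)^3=\eta$ in the first case, and by at most $e^{-\sigma N}\le\eta$ in the second. The last two terms of \eqref{Pplus} are estimated by Lemma \ref{lie}(2). With \eqref{Fbound} we get
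\[
\|P_+\|_{s_+,r_+}\le C(\eta+\vartheta)\eta^{19/20}r^2\le CL^3\eta^{19/10}r^2=CL^3\eta^{37/30}r_+^2\le\eta^{6/5}r_+^2 .
\]
This is (Hii).

\medskip\noindent{\bf Step 3: the coordinate functions.}
Write $q_n=z_n+y_n$, with the convention $z_n=0$ for $n\in S$. By (Hiv) at the earlier steps, $\sum_ne^{|n|}\|y_n\|^\circ_{s,r}\le C$, uniformly in $\nu$. Lemma \ref{lie}(2) gives
\[
\sum_ne^{|n|}\|Uy_n-y_n\|^\circ_{s_+,r_+}\le C\vartheta .
\]
For $n\notin S$ we have $Uz_n-z_n=\sum_{j\ge0}\ad^j(\partial_{\bar z_n}F)/(j+1)!$. A monomial containing $\bar z_n$ has range at least $|n|$, and $s\ge1$. Therefore
\[
\sum_{n\notin S}e^{|n|}\|Uz_n-z_n\|^\circ_{s_+,r_+}\le2\sum_{n\notin S}e^{|n|}\|\partial_{\bar z_n}F\|^\circ_{s,r}\le4r^{-1}\|F\|_{s,r}.
\]
By \eqref{Fbound}, the two bounds add up to at most $\eta^{9/10}$. This proves (Hiv) and closes the induction. \hfill$\square$

\begin{proof}[Proof of Theorem \ref{mthm}]
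\emph{The solution.} Let $\Pi_\infty=\bigcap_\nu\Pi_\nu$, so that $\meas(\Pi_0\setminus\Pi_\infty)\le\delta^2$. By (Hiii), $\Omega^{(\nu)}$ converges on $\Pi_\infty$ to some $\Omega^{(\infty)}$. By (Hiv), the degree zero parts of $q_n^{(\nu)}$ converge in $\|\cdot\|^\circ_{1,1}$ to series $u_n=\sum_k\hat u(k,n;\xi)w^k$, and
\begin{equation}\label{final}
\sum_{k,n}e^{|k|+|n|}\Big|\hat u(k,n;\xi)-\sum_\ell\xi_\ell\,\delta_{k,e_\ell}\delta_{n,n_\ell}\Big|_{\Pi_\infty}\le\sum_{\nu\ge0}\eta_\nu^{9/10}\le\delta^{3/4}.
\end{equation}

Set $I=z=\bar z=0$ in \eqref{motion} at step $\nu$. The bracket of $q_n^{(\nu)}$ with $\mathcal K+\langle B^{(\nu)}z,\bar z\rangle$ then vanishes. Its bracket with $P^{(\nu)}$ is $O(\eta_\nu)$ on $|w_1|=\dots=|w_b|=1$, by (Hii) and Lemma \ref{lie}(1) for $\|\cdot\|^\circ$ with $\sigma=1$. In the limit,
\[
\sum_\ell\Omega_\ell^{(\infty)}w_\ell\partial_{w_\ell}u_n=(Hu)_n+\delta(u_nu_n^*)^pu_n .
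\]
The coefficients are real, so $u_n^*=\overline{u_n}$ on this torus. Substituting $w_\ell=\exp(i\Omega^{(\infty)}_\ell t)$ gives a solution of \eqref{NLS} for each $\xi\in\Pi_\infty$.

\emph{The amplitudes.} Put
\[
g_\ell(\xi)=\hat u(e_\ell,n_\ell;\xi)-\xi_\ell,\qquad f_\ell=\delta^{-1}(\Omega_\ell^{(\infty)}-\Omega^{(0)}_\ell).
\]
By \eqref{final} and (Hiii), $|g_\ell|_{\Pi_\infty}\le\delta^{3/4}$ and $|f_\ell|_{\Pi_\infty}\le\delta^{1/20}$. Extend these functions to $\R^b$ with the same supremum and Lipschitz bounds. Then $\xi\mapsto a=\xi+g(\xi)$ is a bi-Lipschitz bijection of $\R^b$, and its inverse $\xi(a)$ satisfies $|\xi_\ell(a)-a_\ell|_{[1,2]^b}\le C\delta^{3/4}$.

In particular $\xi([1,2]^b)\subset\Pi_0$, and $\xi(a)\in\Pi_\infty$ for all $a\in[1,2]^b$ outside a set of measure $C\delta^2$. For these $a$, the solution has $\hat u(e_\ell,n_\ell)=a_\ell$, and \eqref{final} gives the required decay. Its frequencies are
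\[
\omega^{(0)}_\ell+\delta\big(a_\ell^{2p}+\chi_\ell(a)\big),\qquad\chi_\ell(a)=\xi_\ell(a)^{2p}-a_\ell^{2p}+f_\ell(\xi(a)),
\]
and $|\chi_\ell|_{[1,2]^b}\le C\delta^{1/20}$.

\emph{The diffeomorphism.} We use Whitney's approximation theorem \cite[\S6.6.1]{EG92}: a Lipschitz function $\chi$ on $\R^b$ agrees, outside a set of arbitrarily small measure, with a $C^1$ function $\tilde\chi$ satisfying $\sup|\nabla\tilde\chi|\le C(b)\Lip\chi$. Apply it to Lipschitz extensions of the functions $\chi_\ell|_{[1,2]^b}$, with exceptional sets of measure at most $\delta^2$. Define
\[
\omega_\ell(a)=\omega_\ell^{(0)}+\delta\big(a_\ell^{2p}+\tilde\chi_\ell(a)\big).
\]
On $[1,2]^b$ we have $|\omega-\omega^{(0)}|\le C\delta$ and $|\omega(a)-\omega(a')|\ge\delta|a-a'|$. So $\omega$ is a $C^1$ diffeomorphism onto its image. Finally, let $\mathcal R$ be the set of $a\in[1,2]^b$ with $\xi(a)\in\Pi_\infty$ and $\tilde\chi(a)=\chi(a)$. Its complement has measure at most $C\delta^2\le\delta$.
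\end{proof}

\appendix

\section{Diophantine estimates}\label{appA}

Nazarov's inequality \cite[Chapter 1]{Naz93} reads as follows. There is an absolute constant $C_1\ge1$ such that, if $f$ is a $1$-periodic trigonometric polynomial with at most $J$ nonzero Fourier coefficients and $X\subset[0,1]$ has positive measure, then
\[
\sup_{[0,1]}|f|\le\Big(\frac{C_1}{\meas X}\Big)^{J-1}\sup_X|f| .
\]
The size of the frequencies plays no role.

\begin{lem}\label{naz}
Let $f$ be a trigonometric polynomial on $\R^{d'}/\Z^{d'}$ with at most $J$ nonzero Fourier coefficients, one of which has modulus at least $v>0$. Then $\meas\{|f|<\tau\}\le C_1(\tau/v)^{1/J}$ for all $\tau>0$.
\end{lem}

\begin{proof}
For $d'=1$, take $X=\{|f|<\tau\}$ and use $\sup|f|\ge v$. In general, choose $x\in\Z^{d'}$ whose scalar products with the frequencies of $f$ are distinct. For every $y$, the nonzero coefficients of $t\mapsto f(y+tx)$ have the same moduli as those of $f$. Apply the case $d'=1$ and integrate in $y$.
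\end{proof}

\begin{proof}[Proof of Lemma \ref{dio}]
As a function of $(\alpha,\theta)$, the quantity $k\cdot\omega^{(0)}+x+x'$ is $\sum_n\beta_nV(\theta+n\alpha)$, with at most $b+2$ nonzero integers $\beta_n$. They are not all zero, since $\beta_{n_\ell}=k_\ell$.

The site $n$ and the mode $h\in\pm\Gamma_K$ contribute the frequency $(hn,h)\in\Z^{2d}$, where $hn$ is the coordinatewise product. No coordinate of $h$ vanishes, so distinct pairs $(n,h)$ give distinct frequencies, and nothing cancels. Lemma \ref{naz} applies with $J=2(b+2)\#\Gamma_K$ and $v=\frac12\max|v_h|$. Summing over the choices of $k,x,x'$, we exclude a set of measure at most $CN_*^{b+2d}\gamma^{1/J}\le\log^{-1}\frac1\delta$.
\end{proof}

On a line parallel to a coordinate axis, $V-E$ has at most $2K+1$ Fourier coefficients. By non-degeneracy and compactness, one of the nonconstant modes has a coefficient of modulus at least $c(V)>0$. So on every such line, and for every $E\in\R$,
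\begin{equation}\label{loj}
\meas\{|V-E|<\tau\}\le C(V)\tau^{1/(2K+1)} .
\end{equation}

\section{The linear large deviation theorem}\label{appB}

Theorem \ref{ldt} is the fixed-energy estimate of \cite{Bou07,JLS20}, with an explicit bound on the excluded set of $\alpha$. As was observed in \cite{SW24}, such a bound can be read off from the inductive step of \cite{JLS20}. We state that step and do the count.

An \emph{elementary region} of size $M$ is either $\Lambda_M$, or $\Lambda_M$ with a corner removed. A corner is the set obtained by prescribing strict signs for two or more of the coordinates. Say that $\mathbf P(M,\rho,\mathcal A)$ holds if
\begin{itemize}
\item $\mathcal A\subset[0,1]^d$ is semi-algebraic of degree at most $M^{4d}$, and
\item for all $\alpha\in\mathcal A$ and $E\in\R$, the set of $\theta\in[0,1]^d$ for which some elementary region of size $M$ is not $(E,M,\rho)$-good meets every line parallel to a coordinate axis in measure at most $e^{-M^\kappa}$.
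\end{itemize}

\begin{thm}[{\cite[Theorems 2.7 and 3.7]{JLS20}, after \cite{Bou07}}]\label{JLS}
Let $V$ be real analytic and non-degenerate. There are $\kappa=\kappa(d)\in(0,\frac14)$ and constants $C_0,M_0$, depending only on $V$ and $d$, such that the following holds for $0<\varepsilon<e^{-6}$ and $3\le\rho\le4$. Let
\[
M_1\ge M_0,\qquad M_2=M_1^{2/\kappa},\qquad M_3=e^{M_1^\kappa},
\]
with sizes of regions rounded to integers. Assume $\mathbf P(M_1,\rho,\mathcal A')$ and $\mathbf P(M_2,\rho,\mathcal A'')$. Then there is $\tilde{\mathcal A}\subset\mathcal A'$ with $\meas(\mathcal A'\setminus\tilde{\mathcal A})\le M_3^{-4\kappa}$ such that
\[
\mathbf P\big(M,\rho-C_0M_1^{-1/2},\tilde{\mathcal A}\cap\mathcal A''\big)\quad\text{holds for }M_3\le M\le M_3^2 .
\]
\end{thm}

In the notation of \cite{JLS20}, we have taken all $b_i=1$, the hopping matrix $e^{-6}\Delta$ and the coupling $\lambda=e^{-6}/\varepsilon$. Our $\kappa$ is their $c_1=c_3/4$.

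\begin{proof}[Proof of Theorem \ref{ldt}]
Put $L=\log\frac1\varepsilon$ and $\rho_M=3+1/\log M$. After enlarging $M_0$, we construct sets $\mathcal A_M$ such that $\mathbf P(M,\rho_M,\mathcal A_M)$ holds for all $M\ge M_0$.

For $M_0\le M\le L$, take $\mathcal A_M=[0,1]^d$. If $|\mu_n-E|\ge2e^{-\sqrt M}$ on $\Lambda_M$, then every subset of $\Lambda_M$ is $(E,M,4)$-good by \eqref{neu}, because $d\varepsilon e^{2\sqrt M}\le e^{-4}$. By \eqref{loj}, the remaining phases have measure at most $CM^de^{-\sqrt M/(2K+1)}\le e^{-M^\kappa}$ on each line.

For $M>L$, take $M_1=\lfloor(\log M)^{1/\kappa}\rfloor$. For small $\varepsilon$,
\[
M_0\le M_1<M_2<M,\qquad M/e\le M_3\le M,\qquad\rho_{M_2}-C_0M_1^{-1/2}\ge\rho_M .
\]
Theorem \ref{JLS}, applied with $\rho=\rho_{M_2}$, $\mathcal A'=\mathcal A_{M_1}$ and $\mathcal A''=\mathcal A_{M_2}$, gives $\mathcal A_M$.

Let $\mathcal A=\bigcap_M\mathcal A_M$. Each value of $M_1$ removes one new set, of measure at most $e^{-4\kappa M_1^\kappa}$, and only values with $e^{M_1^\kappa}\ge L/e$ occur. Hence
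\[
\meas([0,1]^d\setminus\mathcal A)\le(e/L)^{2\kappa}\sum_{M_1\ge1}e^{-2\kappa M_1^\kappa}\le L^{-\kappa}.
\]
The bound on the measure of the bad phases follows from $\mathbf P(M,\rho_M,\mathcal A_M)$ and Fubini's theorem.
\end{proof}

\end{document}
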